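\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pro}{pro}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varnothing}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\subs}[1]{\begin{center}{\it #1}\end{center}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf A Borel--Weil--Bott theorem for periplectic flag supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
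\end{center}

\noindent\textsc{Abstract.} A line bundle on a flag manifold has at most one non-zero cohomology group, and this group is an irreducible module. Both assertions fail on flag supermanifolds, already for the structure sheaf. We solve the Borel--Weil--Bott problem for the periplectic supergroup $P(n)$ at the level of composition factors: we find the multiplicity of every simple module in $H^q(G/B,\mathcal L_\lambda)$ for every Borel subsupergroup $B$, every weight $\lambda$ and every $q$. The generating function of these multiplicities is an explicit sum of products $t^d\prod(1+t^{4e-1})$, read off from a cap diagram.

As an application, we obtain the cohomology of the nilradical of any Borel subalgebra with coefficients in any projective module.

\sect{1. Preliminaries}

\subs{1.1 Periplectic flag supermanifolds}

Let $V=\C^{n|n}$ have an even basis $e_i$ and an odd basis $e_{i'}$, dual with respect to an odd symmetric form. Let $G=P(n)$ be the supergroup preserving this form. Put
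$$
A^\pm_{ij}=E_{ij}\pm E_{j'i'},\qquad B^\pm_{ij}=E_{ij'}\pm E_{ji'},\qquad C^\pm_{ij}=E_{i'j}\pm E_{j'i}.
$$
The Lie superalgebra of $G$ is $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with summands spanned by the $C^-_{ij}$, $A^-_{ij}$ and $B^+_{ij}$. It is isomorphic to the superalgebra $\pi\mathfrak{sp}_{n|n}(\C)$ of \cite{Man,V}, and $G_0=\GL_n$. The odd roots are $\varepsilon_i+\varepsilon_j$ for $i\le j$ and $-\varepsilon_i-\varepsilon_j$ for $i<j$. The determinant of $\GL_n$ extends to a character $\det$ of $G$.

For $\sigma\in\{a,b\}^n$ choose real numbers with $|h_1|>\dots>|h_n|>0$ such that $h_k<0$ exactly when $\sigma_k=a$. The diagonal torus and the roots positive on $h$ determine a {\it Borel subsupergroup} $B_\sigma$. Up to conjugacy this gives all triangular decompositions of $\g$. If $\sigma_n=b$, then $G/B_\sigma$ is the supermanifold of complete isotropic flags whose $k$-th step is even when $\sigma_k=b$ and odd when $\sigma_k=a$. A weight $\lambda\in\mathbb Z^n$ defines a line bundle $\mathcal L_\lambda$ with $H^q(G/B_\sigma,\mathcal L_\lambda)=R^q\Ind_{B_\sigma}^G\C_\lambda$.

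Let $\F_n$ be the category of finite-dimensional $G$-modules. We disregard parity changes. To be precise, we give a vector of weight $\mu$ the parity $\lfloor|\mu|/2\rfloor$, where $|\mu|=\sum\mu_k$. The category $\F_0$ consists of vector spaces, and $\F_{-1}=0$. For $\mu_1\le\dots\le\mu_n$, the {\it thin Kac module} $\nabla(\mu)=H^0(G/B_{b\dots b},\mathcal L_\mu)$ has a simple socle $L(\mu)$. Every simple module arises in this way, and the other composition factors $L(\nu)$ of $\nabla(\mu)$ satisfy $|\nu|>|\mu|$; see \cite[Section 3]{BDE}. Our aim is to compute
\begin{equation}\label{h}
h_{\sigma,\lambda,\mu}(t)=\sum_q\,[H^q(G/B_\sigma,\mathcal L_\lambda):L(\mu)]\,t^q .
\end{equation}

The search for a super analogue of the Borel--Weil--Bott theorem goes back to Manin; see \cite{Sam2} for its history. Penkov \cite{P} settled the case of typical weights. Further cases for basic classical supergroups were treated in \cite{GS,Co}, and generic weights were studied in \cite{GaN}. For $P(n)$, Vishnyakova \cite{V} determined $H^0$ of the structure sheaf of the flag supermanifolds. Sam and Snowden \cite{SS} computed the whole cohomology of the structure sheaf of periplectic Grassmannians, and they describe the problem for line bundles as largely open. For $\sigma=a\dots a$ and $\sigma=b\dots b$, the cohomology is zero or a Kac module in a single degree, and its composition factors were found by Balagovi\'c et al.\ \cite{BDE}. Theorem \ref{main} below gives (\ref{h}) for all $2^n$ sequences $\sigma$, with no condition on $\lambda$. It does not describe the extensions between the composition factors.

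\subs{1.2 Words}

Put $\D_n=D^b(\F_n)$. We write $tM=M[-1]$, so that a polynomial in $t$ times $M$ is a direct sum of shifts of $M$. Let $Q_b$ and $Q_a$ be the parabolic subsupergroups given by the non-negative and the non-positive eigenvalues of $\operatorname{ad}A^-_{11}$. Their Levi factor is $\GL_1\times P(n-1)$. For $j\in\mathbb Z$ define functors $\D_{n-1}\to\D_n$ by
$$
a_jM=R\Ind_{Q_a}^G(\C_{j+1}\otimes M\otimes{\det}),\qquad
b_jM=R\Ind_{Q_b}^G(\C_{j}\otimes M\otimes{\det}^{-1}).
$$
We call $a_j$ and $b_j$ {\it letters} at the {\it site} $j$. A word $w$ of length $n$, applied to $\C\in\F_0$, gives an object $E(w)\in\D_n$. By induction in stages, $R\Ind_{B_\sigma}^G\C_\lambda=E(w(\sigma,\lambda))$, where the $k$-th letter of $w(\sigma,\lambda)$ is $\sigma_k$, placed at the site
\begin{equation}\label{site}
\lambda_k+\#\{l<k\mid\sigma_l=b\}-\#\{l\le k\mid\sigma_l=a\}.
\end{equation}

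The first lemma is the method of even and odd reflections of Demazure and Penkov \cite{De,P}.

\begin{lemma}\label{swap}
We have $a_ja_j=b_jb_j=0$, and $a_ib_j\simeq b_ja_i$ for $i\ne j$. For $i<j$ we have $b_jb_i\simeq t\,b_ib_j$ and $a_ia_j\simeq t\,a_ja_i$.
\end{lemma}

\pf Induce first to the parabolic with Levi factor $\GL_2\times P(n-2)$ or $\GL_{1|1}\times P(n-2)$. In the first case use Bott's theorem on $\mathbb P^1$. In the second case both orders give two-dimensional modules with weights $(i,j)$ and $(i+1,j+1)$, after renumbering the coordinates. These modules are simple when $i\neq j$. $\Box$

\medskip

The {\it block} $w_j$ is the subword of $w$ formed by the letters at the site $j$. By Lemma \ref{swap}, $E(w)=0$ unless $a$ and $b$ alternate in every block. Define $\iota(w)$ as a sum over the pairs $x,y$ of letters of $w$ in which $x$ precedes $y$. The pair contributes $\hf$ if the two sites are equal. It contributes $1$ if $x$ is an $a$ and $y$ has a larger site, or if $x$ is a $b$ and $y$ has a smaller site. Otherwise it contributes $0$. By Lemma \ref{swap}, the object
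$$
[w]=t^{-\iota(w)}E(w)
$$
depends only on the blocks. Half-integer powers of $t$ are only bookkeeping; they cancel in every isomorphism.

For a word $u$, let $\omega_j$ be the number of $a$'s minus the number of $b$'s in $u_j$. For letters $x,y$ of either kind,
\begin{equation}\label{iota}
\iota(ux_{j+1})-\iota(uy_j)=\hf(\omega_j+\omega_{j+1}).
\end{equation}
We call $N_j=a_jb_j$ a {\it pair}, and we put $S_j=\det^j\in\F_2$.

\begin{lemma}\label{low}
Let $u$ be a word.

{\rm(a)} There is a distinguished triangle $E(ub_{j+1})\to E(ua_j)\to E(ub_{j-1})$. It splits if $u_j$ ends in $b$.

{\rm(b)} The objects $E(b_jb_{j+1})$ and $E(N_j)$ are the cocones of morphisms
$$
\varphi_j:S_{j+1}\to S_j[1],\qquad \psi_j:S_{j-1}[-1]\to S_{j+1}[1],
$$
and $\psi_j\varphi_{j-1}=\pm\varphi_{j+1}\psi_{j+1}$.

{\rm(c)} If $u_{j-1}$ or $u_j$ ends in $b$, there is a distinguished triangle
$$
tE(uN_{j+1})\to E(uN_j)\to E(ub_{j+1}b_{j+2}).
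$$
\end{lemma}

\pf (a) The $P(1)$-module $E(a_j)$ has the submodule $E(b_{j+1})$ with quotient $E(b_{j-1})$. For the splitting we may take $u=b_j$, by Lemma \ref{swap}. The obstruction then lies in $\Ext^2(\nabla(j-1,j-1),\nabla(j,j))$. This is a subquotient of $\Hom_{G_0}(S^2\g_1\otimes\nabla(j-1,j-1),\det^j)$, which vanishes by the action of the centre of $G_0$.

(b) The module $\nabla(j,j)$ has socle $S_j$ and top $S_{j+1}$. The object $E(N_j)$ is the cohomology complex of the structure sheaf of $G/B_{ab}$, twisted by $\det^{j+1}$. The retract of $G/B_{ab}$ is $(\mathbb P^1,\bigwedge\mathcal E)$, where $\mathcal E=\ker(\g_1^*\otimes\mathcal O\to\mathcal O(2))\simeq\mathcal O(-1)^2$. Hence $H^0=S_{j+1}$ and $H^1=S_{j-1}$. The morphisms $\varphi_j,\psi_j$ are twists of two fixed classes in the graded commutative ring $\bigoplus_kH^*(P(2),\det^k)$. This gives the relation.

(c) Here $E(ub_{j-1}b_j)=0$, so the functor $u$ makes $\varphi_{j-1}$ invertible. Thus $E(uN_j)$ is the cocone of $u(\varphi_{j+1}\psi_{j+1})$. Apply the octahedral axiom. $\Box$

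\subs{1.3 Translation functors}

For any $\g$-module $M$, the element
$$
\Omega=\sum_{i,j}\bigl(A^-_{ij}\otimes A^+_{ji}-\hf B^+_{ij}\otimes C^+_{ji}+\hf C^-_{ij}\otimes B^-_{ji}\bigr)
$$
defines a $\g$-endomorphism of $M\otimes V$. Let $\Theta_iM$ be its generalized eigenspace with eigenvalue $i$. The following theorem is \cite[Proposition 4.4.1, Theorem 4.5.1]{BDE}.

\begin{theorem}\label{TL}
The functors $\Theta_i$ on $\F_n$ are exact, and $\Theta_{i+1}$ is left adjoint to $\Theta_i$. Moreover, $\Theta_i^2=0$, $\Theta_i\Theta_{i\pm1}\Theta_i\simeq\Theta_i$, and $\Theta_i\Theta_j\simeq\Theta_j\Theta_i$ for $|i-j|>1$.
\end{theorem}

\begin{lemma}\label{theta}
{\rm(a)} The functor $\Theta_i$ commutes with every letter except $a_{i\pm1}$ and $b_i$.

{\rm(b)} There are distinguished triangles
$$
a_i\to\Theta_ia_{i+1}\to a_{i+1}\Theta_i,\qquad a_{i-1}\Theta_i\to\Theta_ia_{i-1}\to a_i,
$$
and $\Theta_ib_i$ is an iterated extension of $b_{i+1}$, $b_i\Theta_i$ and $b_{i-1}$.

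{\rm(c)} We have $\Theta_ia_i=a_i\Theta_i=0$, and $b_{i+1}\Theta_iM\simeq t\,b_{i-1}\Theta_iM$ for every $M$.
\end{lemma}

\pf Fix a letter $x_j$. Let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be the Lie superalgebra of $Q_x$, let $\bar{\mathfrak u}$ be the opposite nilradical, and let $\tilde M$ be the module induced in the definition of $x_jM$. Put $L_0=\GL_1\times\GL_{n-1}$. We use the usual description $x_jM=R\Gamma(\pro\tilde M)$ by Zuckerman functors; cf.\ \cite[Section 3]{Co}. Here $\pro\tilde M$ is the $L_0$-finite part of $\Hom_{U(\mathfrak q)}(U(\g),\tilde M)$, and $\Gamma$ takes the largest $G$-submodule of a $(\g,L_0)$-module. Indeed, both sides represent $R\Hom_{(\mathfrak q,L_0)}(-,\tilde M)$. Since $R\Gamma$ commutes with $-\otimes V$ and with $\Omega$, we may compute $\Theta_i$ on $\pro\tilde M$.

Write $V=\C e_1\oplus V'\oplus\C e_{1'}$. Then $\pro\tilde M\otimes V=\pro(\tilde M\otimes V)$ has a filtration whose factors yield $x_{j+1}M$, $x_j(M\otimes V')$ and $x_{j-1}M$. This is the order from submodule to quotient if $x=b$; for $x=a$ the order is reversed. A map to $\pro M'$ is determined by its composite with the evaluation $\pro M'\to M'$. Comparing eigenvalues of $A^-_{11}$, we see that no factor maps non-trivially to a later one. So every endomorphism preserves the filtration.

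To find the action of $\Omega$ on a factor, compose it with the evaluation. The terms $y\otimes y^*$ of $\Omega$ with $y\in\mathfrak u$ then vanish. For $y\in\bar{\mathfrak u}$ write
$$
y\otimes y^*=(-1)^{|y|}(1\otimes y^*)(y\otimes1+1\otimes y)-(-1)^{|y|}\,1\otimes y^*y .
$$
The first summand is evaluated in the previous step of the filtration. Hence $\Omega$ is induced by $\Omega_{\mathfrak l}+1\otimes z$, where $\Omega_{\mathfrak l}$ consists of the terms with $y\in\mathfrak l$, and $z=-\sum_{y\in\bar{\mathfrak u}}(-1)^{|y|}y^*y$. Matrix multiplication gives $z=\id_{V'}$ for $x=b$, and $z=-\id_{V'}-2E_{1'1'}$ for $x=a$. On the middle factor, $z$ cancels the twist by $\det^{\mp1}$, and we get the operator $\Omega$ of $M\otimes V'$. On $b_{j\pm1}M$ we get the scalar $j$, and on $a_{j\pm1}M$ the scalar $j\pm1$. This proves (a) and (b).

Compose the first triangle with $\Theta_i$ on either side. This gives $\Theta_ia_i\simeq t\,\Theta_ia_{i+1}\Theta_i\simeq t\,a_i\Theta_i\simeq t\,\Theta_ia_i$. All our complexes are bounded, so $\Theta_ia_i=0$.

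Finally let $x_j=b_i$. Filter $\pro(\tilde M\otimes V\otimes V)$ by the eigenvalues $2,1,0,-1,-2$ of $A^-_{11}$ on $V\otimes V$. As before, the projector onto $\Theta_i\Theta_i\pro\tilde M$ preserves this filtration. By the eigenvalues just found and by $\Theta_i^2M=0$, it vanishes on the factors with eigenvalues $2,0,-2$. On the factor with eigenvalue $1$ it is induced by an idempotent of $\tilde M\otimes(e_1\otimes V'\oplus V'\otimes e_1)$. This idempotent is triangular, and both diagonal entries are the projector onto $\Theta_iM$. Its image is therefore isomorphic to $(\Theta_iM)^{\oplus2}$, suitably twisted. The same holds for the eigenvalue $-1$. Apply $R\Gamma$. Since $\Theta_i^2b_iM=0$, we obtain $(b_{i+1}\Theta_iM)^{\oplus2}\simeq t(b_{i-1}\Theta_iM)^{\oplus2}$. The Krull--Schmidt theorem finishes the proof. $\Box$

\sect{2. Cohomology of line bundles}

\subs{2.1 Removing a cap}

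We first factor $\Theta_i$ through $\F_{n-1}$. The model for this is the factorization of Temperley--Lieb functors into cups and caps in \cite{BFK}. Cap diagrams for $P(n)$ appear in \cite{ES}, and Nehme \cite{N} gave a diagrammatic description of the $\Theta_i$.

\begin{proposition}\label{cup}
There are exact functors $U_i:\F_{n-1}\to\F_n$ and $R_i:\F_n\to\F_{n-1}$ with the following properties.

{\rm(a)} $U_i$ is fully faithful on $\D_{n-1}$, $U_i\C=E(a_i)$, $\Theta_i\simeq U_iR_i$, and $R_iU_{i\pm1}\simeq\id$. The functor $R_i$ is left adjoint to $U_{i-1}$.

{\rm(b)} Let $x_j$ be a letter other than $a_{i\pm1},a_i,b_i$. Then for every $M$
$$
x_jU_iM\simeq t^\epsilon U_ix_{j'}M,\qquad R_ix_jM\simeq t^\epsilon x_{j'}R_iM .
$$
Here $j'=j$ for $j<i$, and $j'=j-2$ for $j>i$. We have $\epsilon=1$ if $x=a$, $j<i$ or $x=b$, $j>i$, and $\epsilon=0$ otherwise.

{\rm(c)} $R_ia_i=0$, $R_ia_{i-1}\simeq R_{i-1}a_i$, and $R_iR_j\simeq R_{j-2}R_i$ for $j\ge i+2$.
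\end{proposition}

\pf Let $M,M'$ be modules and let $m\gg0$. By Serre's vanishing theorem on $(G/Q_a)_{\rm red}=\mathbb P^{n-1}$, the complex $a_mM$ is a module and its evaluation map onto $\tilde M$ is surjective. The eigenvalues of $A^-_{11}$ on the kernel are less than $m+1$, and on $\mathfrak u^*$ they are positive. Hence
$$
\Ext^*_G(a_mM,a_mM')=\Ext^*_{Q_a}(\tilde M,\tilde M')=\Ext^*_{P(n-1)}(M,M').
$$
Put $U_iM=\Theta_i\Theta_{i+1}\cdots\Theta_{m-1}a_mM$. Since $\Theta_mM=0$, Lemma \ref{theta}(b) identifies $a_mM$ with $\Theta_ma_{m+1}M$. So $U_i$ does not depend on $m$, and $U_i\C=E(a_i)$. By Theorem \ref{TL}, $\Theta_iU_{i\pm1}\simeq U_i$. Therefore
$$
\Ext^*(U_iM,U_iM')\simeq\Ext^*(\Theta_{i+1}U_iM,U_{i+1}M')\simeq\Ext^*(U_{i+1}M,U_{i+1}M').
$$
Iterating, we obtain a natural bijection $\Hom(M,M')\to\Hom(U_iM,U_iM')$ on $\D_{n-1}$. It has the form $f\mapsto U_i(f)\alpha$ for an endomorphism $\alpha$ of $U_i$, and $\alpha$ must be invertible. Thus $U_i$ is fully faithful.

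For $j<i$, the first formula of (b) follows from Lemmas \ref{swap} and \ref{theta}(a). Next, Lemma \ref{theta}(c) gives $b_{l+1}U_l\simeq tb_{l-1}U_l\simeq tU_lb_{l-1}$. The two triangles of Lemma \ref{theta}, together with $a_{l+2}U_{l+2}=0$ and $\Theta_la_l=0$, give
$$
a_{l+2}U_l\simeq\Theta_la_{l+2}\Theta_{l+1}U_{l+2}\simeq t^{-1}\Theta_la_{l+1}U_{l+2}
\simeq t^{-1}\Theta_l\Theta_{l+1}a_lU_{l+2}\simeq U_la_l .
$$
Applying $\Theta_i\cdots\Theta_{l-1}$, we get the formula for $j>i$.

We claim that $\Theta_iM$ always lies in the essential image of $U_i$. This image is closed under kernels and extensions. Every module is the kernel of a map between modules coinduced from $\g_0$, and these are filtered by modules $E(w)$ where $w$ consists of $a$'s. So let $M=E(w)$ for such a word. If $w$ contains $a_i$, or contains neither $a_{i-1}$ nor $a_{i+1}$, then $\Theta_iM=0$. Otherwise the letters at sites other than $i\pm1$ pass through $\Theta_i$ and $U_i$. The remaining word gives $U_{i\pm1}\C$ or $a_{i-1}U_{i+1}\C\simeq tU_{i+1}E(a_{i-1})$. The claim follows.

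Define $R_i=U_i^{-1}\Theta_i$. The rest of (a) and (b) is now immediate; for the adjunction use $\Hom(\Theta_iM,U_iM')=\Hom(M,\Theta_{i-1}U_iM')$. The first two formulas of (c) follow from Lemma \ref{theta} and $R_i\simeq R_{i-1}\Theta_i$.

Let $j\ge i+2$. Then $\Theta_i$ commutes with $U_j$. Both $\Theta_jU_{j-2}$ and $U_{j-2}\Theta_{j-2}$ are isomorphic to $\Theta_{j-2}U_j$, whence $\Theta_jU_i\simeq U_i\Theta_{j-2}$. Together with (b), this gives $U_jU_i\simeq U_iU_{j-2}$. The last formula now follows from
$$
U_jU_iR_iR_j\simeq\Theta_i\Theta_j\simeq\Theta_j\Theta_i\simeq U_iU_{j-2}R_{j-2}R_i.\quad\Box
$$

The elements of $\mathbb Z+\hf$ will be called {\it points}. A {\it cap diagram} $D$ consists of finitely many disjoint arcs (caps) in the upper half-plane, each joining two points, and of vertical rays at all other points. The rays must not meet the caps. A cap is {\it small} if it joins $i-\hf$ and $i+\hf$ for a site $i$. Deleting this cap and moving everything on its right two steps to the left, we obtain a diagram $D'$. Put $R_D=R_{D'}R_i$, and $R_D=\id$ if there are no caps. By Proposition \ref{cup}(c), the choice of the small cap does not matter.

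Put $\beta_k=b(ab)^k$ for $k\ge0$. A block is {\it plain} if it is empty or equal to some $\beta_k$. The symbols $Y,Y'$ always denote plain blocks, $\beta,\beta'$ denote non-empty plain blocks, and $|Y|$ is the length. A word is {\it reduced} if each of its blocks has the form $Y$ or $aY$. We write $W,W'$ for blocks of either form.

A {\it state} is a pair $(D,w)$ with $w$ reduced. Its {\it value} is $R_D[w]$. We display a part of a state by listing consecutive blocks, with $\cp{\ }$ marking a block under a small cap. In (R1)--(R3) below, the right-hand side is the state in which the small cap is deleted and the three sites are merged into one.

\begin{lemma}\label{rules}
The values of states obey the following rules. The mirror images of {\rm(R0)--(R3)} also hold, with $t^{-1}$ in place of $t$.
\begin{itemize}
\item[\rm(R0)] The value is zero for $(\cp{aY})$, for $(Y,\cp\e,Y')$, for $(\beta,\cp b,\beta')$, and for $(a\beta,\cp\e,W)$ with $W$ ending in $b$.
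\item[\rm(R1)] $(W,\cp\e,a)=(W)$.
\item[\rm(R2)] $(Y,\cp b,\e)=(Y)$.
\item[\rm(R3)] $(a\beta,\cp\e,\e)=t^{-|\beta|/2}(\beta)$.
\item[\rm(R4)] $(aY,\cp{Y'})=t^{-(|Y|+|Y'|)/2}(\cp Y,aY')$, where the two diagrams agree after deletion of the displayed caps.
\item[\rm(R5)] $(D,uN_j)=t^{1+\omega_j+\omega_{j+1}}(D,uN_{j+1})$ in two cases: if $u_j$ and $u_{j+1}$ end in $b$ and one of them is a plain block under a small cap; or if $j,j+1$ are among the last three sites of a part $(Y,\cp\beta,\e,\cp{\beta'})$ of $(D,u)$.
\item[\rm(R6)] If $(D,u)$ contains $(\e,\cp\beta,\e)$ with $\beta$ at $j$, there is a distinguished triangle
$$
[uN_{j+1}]\to[uN_j]\to t^{(\omega_{j+2}-3)/2}[ub_{j+1}b_{j+2}].
$$
\end{itemize}
\end{lemma}

\pf Rule (R4) is Proposition \ref{cup}(c). Rules (R5) and (R6) follow from Lemma \ref{low}(c) and (\ref{iota}); in (R5) the third term of the triangle vanishes.

In the other rules let the cap be over $i$. By Proposition \ref{cup}(b), we may assume that all letters are at the sites $i-1,i,i+1$; the factors $t^\epsilon$ account exactly for the change of $\iota$. If $w_i=\e$, then $\Theta_iE(w)$ is an iterated extension of the objects obtained by moving one letter $a_{i\pm1}$ to the site $i$. For $(Y,\cp\e,Y')$, each of these words has two consecutive $b$'s in a block. For $(a\beta,\cp\e,W)$ with $W$ ending in $b$, each has a block $a$ between two blocks ending in $b$, and it vanishes by Lemma \ref{low}(a). For $(\beta,\cp b,\beta')$, write $b_i$ first; all three factors in Lemma \ref{theta}(b) vanish. Together with $R_ia_i=0$, this proves (R0).

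In (R1) we have $[w]=U_{i+1}[W]$. For (R2), apply $R_i$ to the triangle $E(Yb_{i+2})\to E(Ya_{i+1})\to E(Yb_i)$ and use (R0), (R1). For (R3), the description above gives $\Theta_iE(a_{i-1}\beta)\simeq E(a_i\beta)\simeq\Theta_iE(a_{i+1}\beta)$; now use (R1). The mirror images are proved in the same way. $\Box$

\medskip

Let $D_\mu$ be the unique diagram with $n$ caps whose right ends are the points $\mu_k+k-\hf$.

\begin{proposition}\label{mult}
For $M\in\F_n$ we have $\dim R_{D_\mu}M=[M:L(\mu)]$.
\end{proposition}

\pf The exact functor $R_{D_\mu}$ has a fully faithful right adjoint. This adjoint sends $\C$ to an injective module with endomorphism algebra $\C$, that is, to the injective hull of some $L(\mu')$. So $\dim R_{D_\mu}M=[M:L(\mu')]$. By (R0) and (R2), $R_{D_\mu}\nabla(\nu)\ne0$ if and only if each bounded region of $D_\mu$ borders exactly one of the sites $\nu_k+k-1$. Among these $\nu$, the weight $\mu'$ has the largest $|\nu|$. It therefore takes the rightmost site of each region, and $\mu'=\mu$. $\Box$

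\subs{2.2 The alternating flag supermanifold}

Let $Z_k=E(\beta_k)$, with the block at the site $0$. This is the cohomology complex of the structure sheaf of $G/B_{bab\dots ab}$. Moving the block to another site twists $Z_k$ by a power of $\det$.

\begin{lemma}\label{alt}
{\rm(a)} The cohomology of $Z_k$ is a trivial module of total dimension $2^k$.

{\rm(b)} A morphism $Z_k\to Z_k[q]$ is zero if $q>0$, or if it induces zero on cohomology.

{\rm(c)} If a word $w$ has a block $\beta_k$, then the total cohomology of $E(w)$ is a direct sum of $2^k$ isomorphic modules.
\end{lemma}

\pf By (R0), $R_iZ_k=0$ for $i\ne0$. So if $L(\mu)$ occurs in $Z_k$, the only small cap of $D_\mu$ is over $0$. This means $\mu=0$. Put $B=B_{bab\dots ab}$. The weights of its nilradical are positive on $h$, so $\Ext^*_B(\C,\C)=\C$. Hence, for any complex $M$ with trivial cohomology modules,
\begin{equation}\label{rep}
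\Hom_G(M,Z_k[q])=\Hom_B(M,\C[q])=H^{-q}(M)^* ,
\end{equation}
the last map being passage to cohomology. This proves (b).

We have $\Ext_G^*(\C,\C)=S(\g_{\bar1}^*)^{G_0}$; see \cite{BKN}. Write an element of $\g_{\bar1}$ as a symmetric matrix $X$ together with a skew-symmetric matrix $X'$. By classical invariant theory, the invariants are generated by the traces of the powers of $XX'$, and the odd powers have trace zero. For $n=2k+1$ they thus form the polynomial ring in $c_l=\operatorname{tr}(XX')^{2l}$, $l=1,\dots,k$.

For any $n$, let $K$ be the tensor product of the cones of $c_l:\C[-4l]\to\C$ for $l\le k$. Its cohomology is trivial of dimension $2^k$. For $n=2k+1$ we have $\Ext^*(\C,K)=\C$. The non-zero map $K\to Z_k$ given by (\ref{rep}) is an isomorphism on $\Ext^*(\C,-)$. It is therefore an isomorphism, since its cone is built from trivial modules. This proves (a).

Restriction from $Q_x$ to its Levi factor is an isomorphism on $\Ext^*(\C,\C)$, and the classes $c_l$ are compatible with restriction. So the projection formula gives $x_j(M\otimes K)\simeq x_jM\otimes K$. Writing the block $\beta_k$ at the end of $w$, we obtain (c). $\Box$

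\subs{2.3 Chains and labellings}

Let $(D,w)$ be a state with $r$ caps and $n$ letters. Whenever a block $w_j$ begins with $a$, draw the segment $[j-\hf,j+\hf]$ and call it a {\it link}. The connected components of the union of all caps, rays and links are the {\it chains}. If $p_1<\dots<p_m$ are the points of a chain, then $[p_1,p_m]$ is its {\it span} and $(p_l,p_{l+1})$ is its $l$-th {\it gap}. By planarity, a chain that meets a gap of another chain has all its points in this gap and has no ray.

The {\it members} of a gap are the outermost chains in it and the blocks at its remaining sites. If the gap is a link with block $aY$, its only member is $Y$. The members of the whole line are defined in the same way. The {\it load} of a block is its length. The load of a chain is the number of letters minus the number of caps in its span. The load of a gap is the sum of the loads of its members.

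A {\it labelling} is a choice of a sign at every point such that:
\begin{itemize}
\item[(A1)] no chain contains a cycle;
\item[(A2)] neither a gap nor the whole line has two members of odd load;
\item[(A3)] the ends of a gap of odd load are both $+$, and the ends of a gap of even load have different signs;
\item[(A4)] the first and the last point of a chain are not both $-$.
\end{itemize}
Thus there are no labellings if (A1) or (A2) fails, and an isolated ray has the sign $+$.

A chain $c$ is {\it free} if it has no ray and all its gaps have even load. In this case let $e(c)$ be half of the total load of its odd-numbered gaps. The state is {\it proper} if $e(c)>0$ for all free chains. For a site or a point $x$ put
$$
\pi(x)=x-2\,\#\{\text{letters at sites less than }x\}-\#\{\text{letters at }x\}.
$$
Given a labelling, put $v_j=\lfloor|w_j|/2\rfloor\,\pi(j)$, unless $w_j=a$. In that case put $v_j=\pi(p)$, where $p$ is the end of the link with the sign $-$. Define
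\begin{equation}\label{Phi}
d=\sum_{p\text{ with sign }-}\pi(p)-\sum_jv_j,\qquad
\Phi(D,w)=\sum_{\text{labellings}}t^{d}
\end{equation}
for a proper state. For any other state we define the {\it degree} $d$ by the same formula, but put $\Phi(D,w)=0$.

\begin{lemma}\label{comb}
Suppose that $(D,w)$ has a labelling.

{\rm(a)} The first and the last point of a chain are both $+$ if its load is even, and have different signs otherwise. A point next to a block ending in $b$ is $+$.

{\rm(b)} If the state is proper and $n=r$, then a chain with a ray has only one ray, and all its gaps have load zero.

{\rm(c)} A free chain $c$ admits two choices of signs. The choice starting with $-$ has the degree larger by $4e(c)-1$.
\end{lemma}

\pf By (A1), the load of a chain is the total load of its gaps, plus the number of its rays, minus $1$. It is therefore congruent modulo $2$ to the number of gaps of even load. This gives the first assertion of (a). A block ending in $b$ next to a point $p$ gives an odd member. It lies either in a gap ending at $p$, or beside the chain of $p$, which then has even load by (A2). In both cases $p$ is $+$.

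In a proper state all loads are non-negative, by induction from the inside. The loads of the members of the line add up to $n-r$. This gives (b).

Let $c$ have $m$ caps, $m_1$ links in odd-numbered gaps and $m_0$ links in even-numbered gaps. Then $m_0+m_1=m-1$. Across a gap of load $\ell$, the function $\pi$ drops by $2\ell+1$ if the gap is a link, and by $2\ell-1$ otherwise. So the first sum in $d$ contributes $4e(c)+2m_1-m$ to the difference of degrees, and the second contributes $m_0-m_1$. $\Box$

\medskip

The signs on a chain with a gap of odd load are determined by (A3). So for a proper state with $n=r$ that has a labelling,
\begin{equation}\label{prod}
\Phi(D,w)=t^{d_0}\prod_{c\text{ free}}\bigl(1+t^{4e(c)-1}\bigr),
\end{equation}
where $d_0$ is the degree of the labelling in which every free chain starts with $+$.

A {\it pocket} is a gap of the form $(\e,\cp{\beta_k},\e)$ with $k\ge1$. If its middle site is $j$, write $w=uN_j$ up to the order of letters, and put $w^+=uN_{j+1}$, $w^-=ub_{j+1}b_{j+2}$. These are the outer terms of (R6). If $u_{j+2}$ ends in $b$, then $E(w^-)=0$, and we agree that $w^-$ has no labellings.

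\begin{lemma}\label{inv}
{\rm(a)} The rules {\rm(R0)--(R5)}, including mirror images, hold for $\Phi$. In {\rm(R1)--(R5)} the two states have the same number of labellings.

{\rm(b)} Let $p$ be the right end of a pocket of a chain $c$. The labellings of $w$ with the sign $\pm$ at $p$ correspond bijectively to those of $w^\pm$. Their degrees are $d(w^+)$ and $d(w^-)+(\omega_{j+2}-3)/2$. The free chains of $w^\pm$ are those of $w$ other than $c$, with the same numbers $e$.
\end{lemma}

\pf Deleting a small cap together with one letter at or next to its site does not change $\pi$ outside the three sites concerned. So all changes of degree are local. If $\pi(j-\hf)=\pi_0$ and $|w_j|=\ell$, then $\pi(j)=\pi_0+\hf-\ell$ and $\pi(j+\hf)=\pi_0+1-2\ell$. Write $\chi(p)=1$ if $p$ has the sign $-$, and $\chi(p)=0$ otherwise. For a fixed $\pi_0$, the values of $v_j$ on $aY$ and on $Y$ satisfy
\begin{equation}\label{v}
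v_j(aY)=v_j(Y)+\pi_0-\tfrac32|Y|-\chi(j+\hf).
\end{equation}
In (R0)--(R4), let $p_0,\dots,p_3$ be consecutive points such that the cap on the left-hand side joins $p_1$ and $p_2$. Put $\pi_0=\pi(p_0)$.

(R0) The first three cases violate (A1), properness and (A2), respectively. In the last case $p_1$ and $p_2$ are both $+$ by Lemma \ref{comb}(a), contrary to (A3).

(R1) Two consecutive gaps of load zero are removed from a chain. The points $p_1$ and $p_3$ have the same sign and the same value of $\pi$, and they become one point. The term $v_j$ of the link cancels the contribution of $p_2,p_3$ to $d$.

(R2) A non-free chain of load zero, with signs $+,+$, is removed.

(R3) The signs of $p_0,p_1,p_2$ must be $+,+,-$. If $p_2$ is not the last point of its chain, then the next gap must have no odd member and must end with $+$. This is exactly the condition on the merged gap, which contains $\beta$. If $p_2$ is the last point, the chain must start with $+$ and must be the only odd member of its surroundings. On the right-hand side $\beta$ plays this role, and the shortened chain must have even load, with both extreme points $+$. So the labellings correspond, and the chain is free on neither side. Since $\pi(p_2)=\pi_0-2|\beta|$, formula (\ref{v}) gives the difference of degrees $-|\beta|/2$. The mirror images are checked in the same way.

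(R4) The two states have the same chains as sets of points, the same number of cycles and the same members. Put $\ell=|Y|$, $\ell'=|Y'|$. By (\ref{v}), the difference of degrees is
$$
1-\chi(p_1)-\chi(p_2)+2\lfloor\ell'/2\rfloor-\ell/2-3\ell'/2 .
$$
By (A3), $1-\chi(p_1)-\chi(p_2)=\ell'-2\lfloor\ell'/2\rfloor$. So the difference is $-(\ell+\ell')/2$.

(R5) In the first case no load changes its parity. In the second case, a link at the empty site attaches the left cap, which is a chain of even load, to the chain of the right cap; all four ends are $+$ in both states. In either case the labellings are the same, and the gaps of free chains keep their loads. The point $j+\hf$ is $+$. Put $\ell=|u_j|$, $\ell'=|u_{j+1}|$. The change of $v_j+v_{j+1}$ gives the difference of degrees $1+2\lfloor\ell/2\rfloor+2\lfloor\ell'/2\rfloor-\ell-\ell'=1+\omega_j+\omega_{j+1}$.

(b) In $w^+$ the pocket is replaced by a gap of load zero followed by two gaps of odd load. This forces the signs $-,+$ at its two ends. The degree is unchanged, by the calculation for (R5).

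In $w^-$ the pocket has odd load, and a new odd member appears just to the right of $p$. As in (R3), its labellings are those of $w$ with $-$ at $p$, this sign being changed to $+$. With $\pi$ computed for $w$, we have $v_j(w)-v_j(w^-)=\pi(p)+\frac32$. This gives $d(w)-d(w^-)=-\frac32$ if $u_{j+2}=\e$. If $u_{j+2}=a$, then also $v_{j+2}(w)=\pi(p)$ and $v_{j+2}(w^-)=\pi(p)+\hf$, which gives $-1$. Finally, the gaps of free chains other than $c$ keep their loads. $\Box$

\subs{2.4 The main result}

We extend $\Phi$ to all words; it will depend only on the blocks. Put $\Phi(D,w)=0$ if some block does not alternate. If the blocks alternate but $w$ is not reduced, take the leftmost block $w_j$ ending in $ba$. Let $u$ be obtained by deleting this last $a$, and put
\begin{equation}\label{split}
\Phi(D,w)=t^{(\omega_j+\omega_{j+1})/2}\,\Phi(D,ub_{j+1})+t^{-(\omega_j+\omega_{j-1})/2}\,\Phi(D,ub_{j-1}).
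\end{equation}
Each block is treated at most once. So $\Phi(D_\mu,w)$ is a sum of at most $2^{\lfloor n/2\rfloor}$ shifted products (\ref{prod}), with no cancellation.

\begin{theorem}\label{main}
Let $\sigma\in\{a,b\}^n$ and $\lambda\in\mathbb Z^n$, and let $w=w(\sigma,\lambda)$ be the word given by {\rm(\ref{site})}. Then for every simple module $L(\mu)$,
$$
\sum_q\,[H^q(G/B_\sigma,\mathcal L_\lambda):L(\mu)]\,t^q=t^{\iota(w)}\,\Phi(D_\mu,w).
$$
In particular, if $w$ is reduced, then $L(\mu)$ occurs if and only if $(D_\mu,w)$ is proper and has a labelling. In that case the sum equals
$$
t^{\iota(w)+d_0}\prod_{c\text{ \rm free}}\bigl(1+t^{4e(c)-1}\bigr).
$$
\end{theorem}

The difficulty is to control the connecting morphism in (R6). For this we prove a statement about complexes, and not only about multiplicities.

Call a state {\it balanced} if $n=r$, and put $Z=\C$ in this case. Call it {\it closed} if $n-r=2k+1>0$ and there are sites $s\le s'$ such that:
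\begin{itemize}
\item the ends of the caps are exactly the points between $s$ and $s'$;
\item all letters lie in $[s,s']$, and the blocks $w_s,w_{s'}$ are plain.
\end{itemize}
In this case put $Z=t^{k(s-2k-1)}[\beta_k]$, with the block at $s$. Up to shift and twist, this is $Z_k$.

\begin{proposition}\label{value}
The value of a balanced or closed state is isomorphic to $\Phi(D,w)\,Z$.
\end{proposition}

\pf For $r=0$ this is the definition of $Z$. Order the states lexicographically by the following four numbers: the number of labellings, $r$, the number of nested pairs of caps, and $n$ minus the number of non-empty blocks. Let $(D,w)$ be a minimal counterexample.

The rules (R1)--(R5) and the passage to $w^\pm$ preserve both classes of states and the object $Z$. By Lemmas \ref{rules} and \ref{inv}, none of (R0)--(R3) or their mirror images applies to $(D,w)$, or to a state obtained from it by (R4) and (R5).

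\smallskip
{\it Step 1: there is a pocket.} The rules (R0), (R1), (R3) cover every small cap over an empty block or over a block beginning with $a$. So every small cap lies over some $\beta_k$. By (R4), no neighbouring block equals $a$.

Consider a small cap whose left neighbour $Y$ is plain. We make two observations.

(i) If the right neighbour is plain too, the three blocks are $(\e,\cp{\beta_k},\e)$ with $k\ge1$. Otherwise (R5) moves all pairs from under the cap to a neighbour, and (R0) or (R2) applies.

(ii) The cap is not immediately followed by another small cap. Indeed, consider $(Y,\cp\beta,W,\cp{\beta'})$. By (i), $W$ is empty or of the form $a\beta''$. Then (R5) moves all pairs to the last site and leaves $(Y,\cp b,\e)$, to which (R2) applies.

Now take a cap that is not small and covers only small caps. Neither the first nor the last site under it carries a link, since (R4) would move a small cap out and lower the number of nested pairs. By (i) and (ii), its ends bound a pocket.

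Suppose that all caps are small. In a balanced state every letter is then a single $b$ under a cap, which contradicts (i). In a closed state (ii) gives $r=1$, and (i) makes $n-r$ even. Hence a pocket exists.

\smallskip
{\it Step 2: every chain with a pocket is free.} Take a pocket of a chain $c$. The states $(D,w^\pm)$ are smaller than $(D,w)$, so the proposition holds for them. If $w$ has no labellings, or if $c$ has a ray, then $\Phi$ vanishes on all three words by Lemmas \ref{inv}(b) and \ref{comb}(b). By (R6), the value of $(D,w)$ vanishes too. If $c$ has a gap of odd load, the sign at the right end of the pocket is determined. Then one outer term of (R6) has value zero, and Lemma \ref{inv}(b) gives the assertion for $(D,w)$. Thus $c$ is free, and $(D,w)$ has at least two labellings.

\smallskip
{\it Step 3: reduction to one chain.} Choose $c$ innermost among the chains with a pocket, and put $e=e(c)$. By Step 1, its gaps contain only small caps. By (i) and (ii), each gap is a pocket or a single site. Since $c$ is free, such a single site carries $\e$ or $a$. The load of $c$ is odd, so the two sites $s,s'$ next to its span are empty by (A2).

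Let $D^\circ$ and $w^\circ$ consist of the caps and letters in the span of $c$. This is a closed state. If its pockets contain $k+1$ pairs in all, then its object $Z^\circ$ is a shift and twist of $Z_k$. By Proposition \ref{cup}(b), the value of $(D,w)$ is obtained from
$$
M=R_{D^\circ}[w^\circ]
$$
by an additive functor, and the same functor serves for $w^\pm$. By Lemma \ref{inv}(b), it remains to prove two claims. If $e=0$, then $M=0$. If $e>0$, then for some pocket the triangle (R6) for $w^\circ$ splits after applying $R_{D^\circ}$.

Given a pocket with middle site $j$, write $w^\circ=uN_j$, and consider the functor $F=R_{D^\circ}\circ u$ on $\D_2$. It has the following property.
\begin{itemize}
\item[$(*)$] $F(\varphi_{l-1})$ and $F(\varphi_l)$ are invertible if $l$ lies under a small cap. $F(\psi_l)$ is invertible if the site $l$ forms a gap of $c$.
\end{itemize}
We check that the cocones in Lemma \ref{low}(b) are killed by $F$. In the first case $u_l$ ends in $b$, and we use Lemma \ref{swap}. The same lemma applies if $u_l=a$. If $u_l=\e$, the state $(D^\circ,uN_l)$ contains a cycle. It has no labellings, so its value is zero by minimality.

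\smallskip
{\it Step 4: the case $e=0$.} All pockets are even-numbered. Take the rightmost one. The gaps after it are single sites, so $(*)$ shows that $F(S_{j-1})$, $F(S_{j+1})$ and $F(S_{s'})$ agree up to shift.

We have $R_{D^\circ}E(u)=0$. Indeed, either $u$ has fewer letters than $D^\circ$ has caps, or $(D^\circ,u)$ is a smaller closed state that is not proper. By Lemma \ref{swap} and Proposition \ref{cup}(b), $F$ kills $E(b_lb_{l+1})$ for all $l\ge s'$. Hence $F(S_{s'+m})\simeq F(S_{s'})[m]$ for all $m\ge0$. These complexes have no cohomology in negative degrees, so they vanish. Therefore $F(S_{j\pm1})=0$ and $M=0$.

\smallskip
{\it Step 5: the case $e>0$.} Fix a pocket. Let $d^\pm$ be the degrees of the two labellings of $(D^\circ,w^\circ)$ with the sign $\pm$ at its right end. By minimality, (R6) gives a triangle
$$
t^{d^+}Z^\circ\to M\to t^{d^-}Z^\circ ,
$$
with connecting morphism $\delta\in\Ext^{d^--d^++1}(Z^\circ,Z^\circ)$. If the pocket can be chosen even-numbered, then $\delta$ has degree $4e>0$ by Lemma \ref{comb}(c). It vanishes by Lemma \ref{alt}(b).

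Suppose that all pockets are odd-numbered. Now $\delta$ has degree $2-4e\ne0$, so it is not invertible and $M\ne0$. The cohomology of $M$ has total dimension at most $2^{k+1}$. By Lemma \ref{alt}, equality implies $\delta=0$. It therefore suffices to show that this dimension is divisible by $2^{k+1}$.

Let $T_l$ be the cone of $\psi\varphi\varphi:S_l\to S_l[4]$. This morphism commutes with $\varphi$ and $\psi$ up to sign. So if $F$ makes a morphism $\varphi$ or $\psi$ between $S_l$ and $S_{l'}$ invertible, then $F(T_l)$ and $F(T_{l'})$ agree up to shift. Let $j<j'$ be the middle sites of consecutive pockets. Then $j'-j$ is even, and $(*)$ gives, up to shifts,
$$
F(E(N_j))\simeq F(T_{j+1})\simeq F(T_{j+3})\simeq\dots\simeq F(T_{j'-1})\simeq F(E(N_{j'})).
$$
Thus moving a pair from $j$ to $j'$ only shifts $M$. The proof of $(*)$ remains valid after such a move. Working from left to right, we collect all pairs in one block $\beta_{k+1}$. Since $R_{D^\circ}$ is exact, Lemma \ref{alt}(c) gives the required divisibility. So $(D,w)$ is not a counterexample. $\Box$

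\medskip

\noindent{\it Proof of Theorem \ref{main}.} By Proposition \ref{mult}, the left-hand side is the Poincar\'e polynomial of $R_{D_\mu}E(w)$. By Lemmas \ref{swap} and \ref{low}(a) and formula (\ref{iota}), the objects $[w]$ satisfy the relations by which $\Phi$ was extended. So we may assume that $w$ is reduced. Now apply Proposition \ref{value} to the balanced state $(D_\mu,w)$. $\Box$

\sect{3. Examples and applications}

\subs{3.1 Examples}

\noindent{\bf Example 1.} Let $\sigma=aab$ and $\lambda=0$. Then $w=a_{-1}a_{-2}b_{-2}$ and $\iota(w)=\hf$. By (A1) and Lemma \ref{comb}(b), the points $-\frac52,-\frac32,-\frac12$ lie on three different caps. Four diagrams have this property, and (A4) excludes two of them. The other two are $D_0$, with $d=-\hf$, and $D_{(-3,-3,-2)}$, with $d=\hf$. Hence
$$
H^0(G/B_\sigma,\mathcal O)=\C,\qquad H^1(G/B_\sigma,\mathcal O)=L(-3,-3,-2),
$$
and the other groups vanish. Passing to the retract identifies $H^1$ with the linear syzygies of the Veronese surface, of dimension $6+8+3$. Its irreducibility agrees with \cite{Sam1}.

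\medskip

\noindent{\bf Example 2.} Let $n=2k+1$, $\sigma=bab\dots ab$ and $\lambda=0$. Only $D_0$ contributes. Counting from the inside, its $2l$-th cap is a free chain with $e=l$. So the cohomology of the structure sheaf is a trivial module with Poincar\'e polynomial
$$
(1+t^3)(1+t^7)\cdots(1+t^{4k-1}).
$$
In particular, the multiplicities in a single degree are unbounded as $n$ grows. By contrast, Kac modules and indecomposable projective modules are multiplicity-free \cite{BDE}.

\medskip

\noindent{\bf Example 3.} Let $\sigma=bbaabb$, $\lambda=(-3,-3,0,0,2,2)$ and $\mu=(-2,-2,0,0,0,0)$. Then $w=b_{-3}b_{-2}a_1a_0b_2b_3$ and $\iota(w)=4$. The two links produce a chain with points $-\frac72,-\frac12,\frac12,\frac32,\frac52,\frac72$ and signs $+,+,-,+,+,+$. The cap joining $\pm\frac92$ is the only free chain, and it has $e=1$. We find $d_0=-2$, so $h_{\sigma,\lambda,\mu}=t^2+t^5$. Thus a simple module can occur in several degrees even when all sites (\ref{site}) are distinct.

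\subs{3.2 Two consequences}

If $\sigma=a\dots ab\dots b$, or if the sites (\ref{site}) are distinct, then either $w(\sigma,\lambda)$ is reduced or all cohomology vanishes. Setting $t=\pm1$ in Theorem \ref{main} gives the following.

\medskip

\noindent{\bf Corollary 1.} {\it If $w=w(\sigma,\lambda)$ is reduced, the total multiplicity of $L(\mu)$ in $H^*(G/B_\sigma,\mathcal L_\lambda)$ is zero or a power of $2$. A module that occurs contributes to the Euler characteristic if and only if $(D_\mu,w)$ has no free chain.}

\medskip

Let $\mathfrak n_\sigma$ be the nilradical of the Lie superalgebra of $B_\sigma$, and let $P_\mu$ be the projective cover of $L(\mu)$. By \cite[Theorem 3.1.1]{GrN}, we have $[H^q(G/B_\sigma,\mathcal L_\lambda):L(\mu)]=\dim H^q(\mathfrak n_\sigma,P_\mu^*)_{-\lambda}$. Projective and injective modules coincide in $\F_n$, so the $P_\mu^*$ run over all indecomposable projective modules. We obtain an analogue of Kostant's theorem.

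\medskip

\noindent{\bf Corollary 2.} {\it For all $\sigma,\lambda,\mu$ and $w=w(\sigma,\lambda)$,}
$$
\sum_q\dim H^q(\mathfrak n_\sigma,P_\mu^*)_{-\lambda}\,t^q=t^{\iota(w)}\,\Phi(D_\mu,w).
$$

\end{document}
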